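\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Three Screens and the Central Mystery of Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proposal that `wave {\em and} particle' applies to a single experimental set up, with the wave inferred from the spots left by the particles, is turned into a sharp theorem. For pure states in one transverse dimension, under mild regularity conditions, the spots on three suitably placed screens are shown to exclude every ensemble of classical bullets unless the wave function is Gaussian. Two patterns alone never suffice. Behind an opaque diaphragm two screens and the width of the aperture are enough, even when the slit taken by each particle is known. This reduces the continuum of measurements implicit in Hudson's theorem to the optimal number three. The method also proves the recent conjecture that every non-Gaussian pure state of finite energy has a real zero in some quadrature.
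\end{abstract}

\section{INTRODUCTION}

Feynman opened his account of the double slit by firing bullets at it \cite{feynman}. Electrons arrive one by one as bullets do, yet their arrivals are distributed like the intensity of a wave. Bohr assigned the two pictures to mutually exclusive arrangements, and the duality relations that grew out of his view measure the wave by a fringe visibility, which vanishes when the path is known \cite{duality}. Ghose \cite{ghose} objected that a particle known to have passed through one slit is still diffracted by it. He proposed that both pictures apply in every experiment, one after the other: spots are observed, and a preceding wave is inferred from their statistics.

This proposal leaves open whether the inference is ever compulsory. One pattern cannot make it so, since a suitably aimed gun will paint any pattern, fringes included. The patterns on {\em all} possible screens determine the Wigner function \cite{tomography}, and by Hudson's theorem \cite{hudson} the Wigner function of a pure state is nonnegative only if the state is Gaussian. But this gives no bound on the number of screens needed.

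Tests with few measurements are known for particular states. Quantum backflow and reentry \cite{backflow}, Tsirelson's precession protocol \cite{tsirelson}, Hofmann's propagation paradox \cite{hofmann} and quantum projectiles \cite{trillo} all compare three distributions with classical motion. The closest recent results are those of Zaw and Scarani \cite{zaw} and of Paterek and Goussev \cite{paterek}, who give general inequalities of this kind and study their largest violations. Moment tests have been applied to the one-photon state \cite{kot}. These works find states that violate a given test.

The purpose of this paper is to go in the opposite direction, and to show that {\em every} non-Gaussian pure state in two broad classes violates some test with three patterns. One class contains all ordinary slit experiments. To my knowledge no bound independent of the state, let alone the optimal one, has been given before. The proof also settles a conjecture of Cerf, Wassner, Davis, Arzani and Chabaud \cite{cerf,wassner} on real zeros of wave functions.

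The paper is arranged as follows. Section 2 defines bullets and states the results. Section 3 shows what bullets require of the dark points of a pattern, and Section 4 completes the proofs. Section 5 returns to {\em welcher-weg} experiments, delayed choice and erasure, and Section 6 draws the consequences for complementarity.

\section{THE DOUBLE-SLIT EXPERIMENT: SPOTS AND BULLETS}

Put $\hbar=m=1$, and let $\psi\in L^2(\mathbb R)$ be the normalized transverse wave function just behind the diaphragm. Distances along the beam are measured by times of flight. With a lens of focal distance $f$ at the diaphragm and a screen at distance $t$, a particle with initial position $X$ and momentum $P$ lands at $tK_s$, where
\[
K_s=P+sX,\qquad s=1/t-1/f .
\]
This holds for classical bullets and for Heisenberg operators alike. No lens is needed for $s>0$. Quantum mechanics gives $K_s$ the density $\rho=|F|^2$, where
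\begin{equation}
F(k,s)=\frac1{\sqrt{2\pi}}\int\psi(y)\,e^{isy^2/2-iky}\,dy,\qquad F_s=-\frac i2F_{kk}. \label{F}
\end{equation}
Subscripts on $F$ denote derivatives. Up to scale, $K_s$ is the quadrature $X_\theta=X\cos\theta+P\sin\theta$ with $\cot\theta=s$. The remaining quadrature $X$ is recorded by imaging the diaphragm. By a {\em pattern} I mean the distribution of a quadrature.

A family of patterns is {\em ballistic} if some probability distribution of classical pairs $(X,P)$ reproduces all of them. The distribution is arbitrary, so the bullets may be kicked by the edges of the slits, or by detectors placed there, in any way whatever. Several patterns can be collected in {\em one} set up, by letting beam-splitters that are insensitive to $X$ and $P$ send each particle to one of several screens.

Any two distinct patterns are ballistic, because two quadratures are coordinates on the phase plane and may be taken independent. All the patterns of a Gaussian state together are ballistic, its Wigner function being the required distribution.

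Call $\psi$ {\em hard} if it has bounded variation and vanishes outside some interval $[-L,L]$. This covers any finite number of slits with piecewise continuously differentiable illumination. Call $\psi$ {\em soft} if $e^{\kappa|X|}\psi$ and $e^{\kappa|P|}\psi$ lie in $L^2$ for some $\kappa>0$. This covers all finite superpositions of Gaussian beams and their higher modes.

\begin{theorem}
A hard or soft state has three patterns that are not ballistic if and only if it is not Gaussian. For a hard state, there are two screens whose patterns cannot be produced by bullets with $|X|\le L$.
\end{theorem}

The screens in Theorem 1 depend on the state. With one more screen they can be put at any distance, and no regularity is needed.

\begin{theorem}
Let $\psi\in L^2$ vanish outside $[-L,L]$, and let $s$ be any real number. For all sufficiently small $\epsilon>0$, the patterns at $s-\epsilon$, $s$, $s+\epsilon$ cannot be produced by bullets with $|X|\le L$.
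\end{theorem}

Let $h_n$ be the normalized Hermite functions and $\psi=\sum c_nh_n$. The wave function of $X_\theta$ is $\psi_\theta=\sum c_ne^{-in\theta}h_n$.

\begin{theorem}
If $\psi$ is not Gaussian and has finite energy, $\sum n|c_n|^2<\infty$, then $\psi_\theta(x)=0$ for some real $x$ and $\theta$.
\end{theorem}

In \cite{cerf} a {\em complex} zero is obtained when $\sum b^n|c_n|^2<\infty$ for some $b>1$. A real zero is obtained there for a polynomial times a Gaussian, under separation or imbalance conditions on the roots. Theorem 3 is the conjecture as formulated in the discussion of \cite{wassner}.$^1$

\section{DARK POINTS AND DARK LINES}

In this section $\psi$ is soft or has bounded support. Then $F$ is smooth, and each $F(\cdot,s)$ is real analytic, is not identically zero, and has all its derivatives in $L^2$. From (\ref{F}),
\begin{equation}
\partial_s\rho=-\partial_kj,\qquad \partial_sj=-\partial_k\Pi, \label{cons}
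\end{equation}
where
\[
j=-\im(\bar FF_k),\qquad \Pi=\tfrac12\big(|F_k|^2-\re(\bar FF_{kk})\big)
\]
are integrable in $k$. Write $u_+=\max(u,0)$.

\begin{lemma}
Fix $s$. Suppose that, for a sequence $\epsilon\downarrow0$, bullets reproduce the patterns at $s$ and $s+\epsilon$, either with $X$ distributed as $|\psi|^2$ or with $|X|\le L$. Then for all $R>0$
\begin{equation}
\int(|j|-R\rho)_+\,dk\le T(R), \label{J}
\end{equation}
where $T(R)$ is $\int(|x|-R)_+|\psi|^2dx$ or $(L-R)_+$ respectively.
\end{lemma}

\begin{proof}
The joint laws of $(X,K_s)$ are tight and $\E X^2$ is bounded. Pass to a weakly convergent subsequence. For $g\in C_c^\infty$, Taylor's formula and uniform integrability give
\[
\epsilon^{-1}\E\,[g(K_s+\epsilon X)-g(K_s)]\longrightarrow\E\,[Xg'(K_s)],
\]
the last expectation being taken in the limit law. By (\ref{cons}) the left side tends to $\int g'j\,dk$. Thus $j-\rho\,\E[X|K_s=k]$ is constant almost everywhere, and being integrable it is zero. The conditional Jensen inequality for the convex function $(|x|-R)_+$ gives (\ref{J}).
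\end{proof}

\begin{proof}[Proof of Theorem 2]
Suppose that bullets exist along a sequence $\epsilon\downarrow0$, and take a limit law as above. Second differences and (\ref{cons}) give $\E[X^2g''(K_s)]=\int g''\Pi\,dk$. An integrable affine function vanishes, so $\Pi=\rho\,\E[X^2|K_s=k]$. Where $\rho>0$ we therefore have
\[
\operatorname{Var}(X|K_s=k)=\frac\Pi\rho-\frac{j^2}{\rho^2}=-\frac14\,\partial_k^2\log\rho ,
\]
and hence $-4L^2\le\partial_k^2\log\rho\le0$. A function with bounded second derivative cannot tend to $-\infty$ at a finite point, so $\rho$ has no zeros. Being log-concave and integrable, it decays exponentially. Fourier inversion then makes $\psi(y)e^{isy^2/2}$ real analytic, which is impossible for a nonzero function of bounded support.
\end{proof}

The phase of a wave is in general singular at a dark point. These are the dislocations of Nye and Berry, whose connection with backflow is well known \cite{berry}. Call a continuous function $F$ {\em dislocation-free} if
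\[
F^2=|F|^2U
\]
for some continuous $U$ of modulus one. The square allows $F$ to change sign across a dark line.

\begin{lemma}
If (\ref{J}) holds for all $s$ and $R$, then $F$ is dislocation-free on $\mathbb R^2$.
\end{lemma}

\begin{proof}
First, there can be no sequence $\epsilon\downarrow0$ along which
\begin{equation}
\epsilon^{-m}F(k_\epsilon+\epsilon u,s_\epsilon)\to cQ(u),\qquad c\ne0,\quad\im(\bar QQ')\not\equiv0, \label{blow}
\end{equation}
locally uniformly together with the first derivative in $u$. Indeed, choose $b>0$ with $|\im(\bar QQ')|>b|Q|^2$ on some interval, and put $R=b/\epsilon$. The left side of (\ref{J}) is at least a positive multiple of $\epsilon^{2m}$, whereas $T(R)$ decays faster than any power of $1/R$.

Now let $F(\cdot,s_0)$ have a zero of order $m$ at $k_0$. If $m\ge2$, Taylor's formula and (\ref{F}) give (\ref{blow}) with $k_\epsilon=k_0$, $s_\epsilon=s_0+\epsilon^2$ and
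\[
Q=e^{-(i/2)\partial_u^2}u^m=u^m-\tfrac i2m(m-1)u^{m-2}+\cdots .
\]
The polynomial $\im(\bar QQ')$ has leading term $m(m-1)u^{2m-3}$, so this case is excluded.

Hence $c=F_k(k_0,s_0)\neq0$. Near the zero, $\re(F/c)$ vanishes on a smooth curve $k=\gamma(s)$, and on it $F=ic\,\delta(s)$ with $\delta$ real and $\delta(s_0)=0$. If $\delta(s)\ne0$ along a sequence $s\to s_0$, a subsequence satisfies (\ref{blow}) with $\epsilon=|\delta(s)|$, $k_\epsilon=\gamma(s)$, $m=1$ and $Q=u\pm i$. So $\delta$ vanishes near $s_0$, and locally $F=(k-\gamma(s))F_1$ with $F_1$ continuous and nonzero. Then $F_1^2/|F_1|^2$ extends $F^2/|F|^2$ across the curve.
\end{proof}

To exploit this we need a classical form of the argument principle that tolerates zeros on the boundary.

\begin{lemma}
Let $f\not\equiv0$ be holomorphic in $|z|<1$ and continuous in $|z|\le1$. Suppose that $f^2=|f|^2U$ on the circle, where $U$ is continuous, has modulus one and has winding number $d$. Then $f$ has at most $d/2$ zeros in $|z|<1$, counted with multiplicity.
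\end{lemma}

\begin{proof}
Otherwise let $B$ be the Blaschke product of $N$ of the zeros, with $l=2N-d\ge1$. On the circle $U=B^2z^{-l}e^{i\phi}$ with $\phi$ real and continuous. Choose a polynomial $q$ with $|\im q-\phi|<\pi/2$ there. The function $z^l(f/B)^2e^{-q}$ vanishes at the origin. On the circle it equals $|f|^2e^{i\phi-q}$, whose real part is nonnegative and not identically zero. This contradicts the mean value property.
\end{proof}

We shall apply the lemma to $f_x(z)=\sum c_nh_n(x)z^n$. Mehler's formula reads
\begin{equation}
\sum_nh_n(x)h_n(y)z^n=\frac{\exp\big[-\frac14\frac{1+z}{1-z}(x-y)^2-\frac14\frac{1-z}{1+z}(x+y)^2\big]}{\sqrt{\pi(1-z^2)}} . \label{mehler}
\end{equation}
For $\sin\theta\neq0$ it gives
\begin{equation}
f_x(e^{-i\theta})=\psi_\theta(x)=\sqrt{1-i\cot\theta}\;e^{\frac i2x^2\cot\theta}\,F\Big(\frac x{\sin\theta},\cot\theta\Big), \label{bdry}
\end{equation}
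and together with the Cauchy--Schwarz inequality it gives, for every normalized state,
\begin{equation}
|f_x(z)|\le h_0(x)\,(1-|z|^4)^{-1/4}e^{x^2|z|^2},\qquad |z|<1 . \label{cs}
\end{equation}

\section{SOFT AND HARD APERTURES}

\subsection{Waves without dislocations}

A Gaussian unitary is a product of displacements, squeezings and phase-plane rotations. It acts on $(X,P)$ by an affine map.

\begin{lemma}
If $\psi$ has finite energy and $\psi_\theta(x)$ is dislocation-free on the cylinder of pairs $(x,\theta)$, then $\psi$ is, up to a phase, $Gh_m$ for some Gaussian unitary $G$ and some $m\ge0$.
\end{lemma}

\begin{proof}
The map $z\mapsto\sum c_nz^nh_n$ is continuous on $|z|\le1$ in the energy norm, which dominates the supremum norm. So $f_x(z)$ is jointly continuous. The winding number $d$ of $U$ in the variable $z=e^{-i\theta}$ does not depend on $x$. By Lemma 3, $f_x$ has at most $d/2$ zeros in the disc for all large $x$.

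As $x\to\infty$,
\[
\frac{f_x\big(w/(\sqrt2\,x)\big)}{h_0(x)}\longrightarrow\sum_n\frac{c_nw^n}{\sqrt{n!}}
\]
locally uniformly in $w\in\mathbb C$, because the Taylor coefficients converge and (\ref{cs}) gives local boundedness. The limit is the Bargmann function of $\psi$, and by Hurwitz's theorem it has finitely many zeros. A state whose Bargmann function has finitely many zeros is a Gaussian unitary applied to a finite sum of Hermite functions \cite{stellar}.

A Gaussian unitary replaces $\psi_\theta(x)$ by $\psi_{\theta'}(\alpha x+\beta)$ times a continuous nonvanishing factor, where $\theta'$, $\alpha>0$ and $\beta$ depend continuously on $\theta$. It therefore preserves the hypothesis, and we may assume $\psi=\sum_{n\le m}c_nh_n$ with $c_m\ne0$. For large $x$ the top term of $f_x$ dominates on the circle, so now $d=2m$. The reversed polynomial
\[
f_x^*(z)=\sum_{n\le m}\bar c_nh_n(x)z^{m-n}
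\]
equals $z^m\bar f_x$ on the circle, and $z^{2m}\bar U$ has winding number zero. By Lemma 3, for each $x$ it either has no zeros in the disc or vanishes identically. At each of the $m$ real zeros of $h_m$ we have $f_x^*(0)=0$, so all the numbers $c_nh_n(x)$ vanish there. Since $h_n$ has only $n$ zeros, $c_n=0$ for $n<m$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
If $\psi_\theta(x)$ never vanishes it is dislocation-free, so $\psi=Gh_m$ up to a phase. Gaussian unitaries preserve the absence of zeros, so $m=0$ and $\psi$ is Gaussian.
\end{proof}

\subsection{The Hermite modes}

The modes $h_n$ have only dark lines, and need a separate test. I use Tsirelson's three angles \cite{tsirelson}, but different inequalities, since his is satisfied by every state with symmetric patterns.

\begin{lemma}
For every $n\ge1$ the patterns of $h_n$ at $\theta=0,\,2\pi/3,\,4\pi/3$ are not ballistic.
\end{lemma}

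\begin{proof}
Bullets would supply random variables $x_1,x_2,x_3$, each of density $h_n^2$, with $x_1+x_2+x_3=0$.

{\em The first mode.} For any $b$,
\[
\tfrac12\sum|x_i|=\max|x_i|\le b+\sum(|x_i|-b)_+ .
\]
For $n=1$ and $b=1.3$ the left side has mean $3/\sqrt\pi>1.69$. The right side has mean $b+3(2e^{-b^2}/\sqrt\pi-b\operatorname{erfc}b)<1.67$, a contradiction.

{\em An inequality for the higher modes.} Put $Z=\frac23\sum x_i^2$, so that $\sum x_i^4=\frac98Z^2$. For $\mu>0$,
\begin{equation}
\sum(x_i^2-\mu)_+^2\le(Z-\mu)^2+\tfrac29\sum(x_i^2-3\mu)_+^2 . \label{point}
\end{equation}
To prove this, let $a\ge b\ge c$ be the absolute values of the $x_i$. Then $a=b+c$, $Z=\frac43(b^2+bc+c^2)$ and $a^2\le Z\le\frac43a^2$. The case $b^2\le\mu$ is immediate. If $b^2>\mu$, the left side minus $(Z-\mu)^2$ equals
\[
\tfrac18(Z-4\mu)^2-(\mu-c^2)_+^2 .
\]
For $Z\ge4\mu$ this is at most $\frac29(a^2-3\mu)^2$. For $Z<4\mu$ it is negative, because $0<4\mu-Z\le4\mu-\frac43(\mu+2c^2)=\frac83(\mu-c^2)$.

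Let $\lambda=2n+1$ and $\mu=\lambda-\frac13$, and let brackets denote averages with density $h_n^2$. From $\langle x^2\rangle=\lambda/2$ and $\langle x^4\rangle=\frac38(\lambda^2+1)$ we get $\E Z=\lambda$ and $\E Z^2=\lambda^2+1$. So (\ref{point}) requires
\begin{equation}
W_n:=3\langle(x^2-\mu)_+^2\rangle-\tfrac23\langle(x^2-3\mu)_+^2\rangle\le\tfrac{10}9 . \label{W}
\end{equation}
We show that this fails for all $n\ge2$.

{\em Reduction to the turning point.} Write $h=h_n$, $V=x^2-\lambda$ and $x_0=\sqrt\lambda$. Since $h''=Vh$, every smooth $\phi$ satisfies
\begin{equation}
\big[\phi(h'^2-Vh^2)-\phi'hh'+\tfrac12\phi''h^2\big]'=\big(\tfrac12\phi'''-2V\phi'-2x\phi\big)h^2 . \label{virial}
\end{equation}
Put $p=h(x_0)^2$, $y_0=-h'(x_0)/h(x_0)$ and $I_k=\int_{x_0}^\infty2xV^kh^2dx$. The choices $\phi=1,V,V^2,V^3$ give
\begin{equation}
\begin{aligned}
I_0&=py_0^2,& 3I_1&=p(2x_0y_0+1),\\
5I_2&=4\lambda p+6I_0,\qquad& 7I_3&=30I_1+12\lambda I_0 .
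\end{aligned}\label{I}
\end{equation}
With $S=I_2+\frac23I_1+\frac19I_0$ we have
\begin{equation}
W_n\ge\frac{3S}{\sqrt{\lambda+I_3/I_2}}-\frac{8I_3}{81(2\lambda-1)\sqrt{3\lambda-1}} . \label{lower}
\end{equation}
For the first term, apply Jensen's inequality to $(\lambda+V)^{-1/2}$ with the weight $2x(V+\frac13)^2h^2$ on $x>x_0$. This weight has mass $S$, and the mean of $V$ is at most $I_3/I_2$, because $I_{k+1}/I_k$ increases with $k$ by Cauchy--Schwarz. For the second term, use $(V-b)_+^2\le4V^3/(27b)$ for $V\ge0$, with $b=2\lambda-1$, and note that $|x|\ge\sqrt{3\lambda-1}$ where $V\geq b$.

For $n=2,3,4$ the Hermite polynomials and (\ref{I}) give the following values, the ratios being rounded. Each entry of the last column exceeds $10/9$.
\[
\begin{array}{c|c|c|c|c|c|c}
n&\sqrt\pi\,e^\lambda p&x_0y_0&I_2/p&I_3/p&S/p&\text{right side of (\ref{lower})}\\ \hline
2&81/2&25/9&5.852&22.593&7.480&>1.15\\
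3&847/3&38/11&7.646&31.757&9.593&>1.24\\
4&15987/8&297/73&9.407&41.429&11.642&>1.32
\end{array}
\]

{\em Bounds at the turning point.} On $[x_0,\infty)$ the product $hh'$ increases to zero, so it is negative. Hence the zeros $z_i$ of $h$ lie below $x_0$, and $y_0>0$. The function $y=-h'/h=x-\sum(x-z_i)^{-1}$ satisfies $y''\le0\le y'''$ at $x_0$. From $y'=y^2-V$, these two derivatives equal $2y_0^3-2x_0$ and $6y_0^4-4x_0y_0-2$. Thus
\begin{equation}
y_0=\eta\lambda^{1/6},\qquad\tfrac23\le\eta^3\le1 . \label{eta}
\end{equation}

To bound $p$, use in (\ref{virial}) an integral of Nicholson's type (compare \cite{durand}),
\[
\phi(x)=\int_0^1g(\tau)e^{\tau x^2}d\tau,\qquad g(\tau)=\frac{e^{-\lambda\operatorname{artanh}\tau}}{\sqrt{\tau(1-\tau^2)}} .
\]
For this $\phi$ the factor multiplying $h^2$ on the right of (\ref{virial}) is
\[
-4x\int_0^1\partial_\tau\big[\tau(1-\tau^2)g\,e^{\tau x^2}\big]d\tau=0,
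\]
so the bracket on the left is constant. As $x\to\infty$ we have $\phi\sim n!\,(2x^2)^{-n-1}e^{x^2}$, hence $\phi h^2\sim1/(2\sqrt\pi x^2)$. Also $\phi'\sim2x\phi$, $\phi''\sim4x^2\phi$ and $h'\sim-xh$. The constant is therefore $2/\sqrt\pi$. At $x_0$ this says
\begin{equation}
p\,(M_0y_0^2+2x_0y_0M_1+M_1+2\lambda M_2)=\frac2{\sqrt\pi},\qquad M_k=\int_0^1\tau^kg\,e^{\lambda\tau}d\tau . \label{norm}
\end{equation}
Substitute $\xi^3/3=\operatorname{artanh}\tau-\tau$. Comparing ratios of successive Taylor coefficients gives
\[
1\le(\xi/\tau)^3=\sum_{l\ge0}\frac{3\tau^{2l}}{2l+3}\le(1-\tau^2)^{-3/5}.
\]
Consequently
\begin{align*}
M_k&=\int_0^\infty\tau^k\xi^{-1/2}(\xi/\tau)^{5/2}\sqrt{1-\tau^2}\;e^{-\lambda\xi^3/3}d\xi\\
&\le\int_0^\infty\xi^{k-1/2}e^{-\lambda\xi^3/3}d\xi=\gamma_k\lambda^{-(2k+1)/6},
\end{align*}
where $\gamma_k=3^{(2k-5)/6}\,\Gamma(\frac{2k+1}6)$, so that $\gamma_0<2.229$, $\gamma_1<1.024$ and $\gamma_2<0.940$.

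{\em The modes $n\ge5$.} Here $\lambda^{1/3}>2.22$ and $\delta:=\lambda^{-2/3}<0.203$. Write $p=A\lambda^{-1/6}$. By (\ref{eta}) and (\ref{norm}),
\[
A\ge\frac{2/\sqrt\pi}{\gamma_0+(2+\delta)\gamma_1+2\gamma_2}>0.177 .
\]
By (\ref{I}) and (\ref{eta}),
\begin{align*}
S&\ge A\sqrt\lambda\,\big(\tfrac45\lambda^{1/3}+\tfrac{59}{45}\eta^2\lambda^{-1/3}+\tfrac49\eta\big)>2.61\,A\sqrt\lambda,\\
I_3&=\tfrac17A\lambda^{7/6}(12\eta^2+20\eta\delta+10\delta^2)<2.36\,A\lambda^{7/6},\\
\frac{I_3}{\lambda I_2}&=\frac{5\delta}7\,\frac{12\eta^2+20\eta\delta+10\delta^2}{4+6\eta^2\delta}\le\frac{5\delta}7\Big(3+\frac{2\delta+10\delta^2}4\Big)<0.465 .
\end{align*}
The last line uses $4\eta^2+6\eta\delta\le4+6\eta^2\delta$. Since $(2\lambda-1)\sqrt{3\lambda-1}>3.2\lambda^{3/2}$, (\ref{lower}) gives $W_n>(6.46-0.04)A>1.13$, contradicting (\ref{W}).
\end{proof}

\begin{proof}[Proof of Theorem 1 for soft states]
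Suppose that every triple of patterns is ballistic. By Lemmas 1 and 2 and (\ref{bdry}), $\psi_\theta(x)$ is dislocation-free where $\sin\theta\ne0$. The same argument for the soft state $\psi_{\pi/2}$ covers $\cos\theta\ne0$, and the two extensions agree because the nonzero values are dense. Lemma 4 gives $\psi=Gh_m$ up to a phase. Since $G$ acts affinely on $(X,P)$, every triple of patterns of $h_m$ is ballistic. Lemma 5 forces $m=0$. The converse was noted in Section 2.
\end{proof}

\subsection{Opaque diaphragms}

A hard state vanishes on most of the plane of the diaphragm and may have infinite energy, so Lemma 4 does not apply. We use instead a family of loops that always cross that plane at the same two illuminated points.

\begin{lemma}
If $\psi$ is hard, then $F$ is not dislocation-free on $\mathbb R^2$.
\end{lemma}

\begin{proof}
Suppose it is. There are two points at which $\psi$ is continuous and nonzero, and we may take them to be $\pm1$. For an affine change of $y$ alters $F$ only by a linear change of variables and a continuous nonvanishing factor.

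{\em The field near the diaphragm.} Write
\begin{gather*}
F(k,s)=\frac{e^{-ik^2/2s}}{\sqrt{-is}}\,\Psi(k/s,s),\\
\Psi(u,s)=\sqrt{\frac{-is}{2\pi}}\int e^{is(y-u)^2/2}\psi(y)\,dy .
\end{gather*}
Integration by parts gives $\Psi(u,s)=\int E_s(u-y)\,d\psi(y)$, where
\[
E_s(v)=\sqrt{\frac{-is}{2\pi}}\int_{-\infty}^ve^{isw^2/2}dw .
\]
This Fresnel integral is uniformly bounded, and as $|s|\to\infty$ it tends to the unit step uniformly away from $v=0$. The finite measure $d\psi$ has no atoms at $\pm1$, so by dominated convergence
\begin{equation}
\Psi(u,s)\to\psi(\pm1)\ne0\qquad\text{as }u\to\pm1,\ |s|\to\infty . \label{fresnel}
\end{equation}

{\em A family of discs.} For $r\ge1$ put $a=r^2$. Let $\Phi_r$ be the function $f_x$ of Section 3 for the dilated state $r^{-1/2}\psi(y/r)$, taken at $x=r$. By (\ref{bdry}),
\begin{align}
\Phi_r(e^{-i\theta})&=\sqrt r\,\sqrt{1-i\cot\theta}\;e^{\frac i2a\cot\theta}\,F\Big(\frac a{\sin\theta},a\cot\theta\Big) \label{b1}\\
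&=\frac1{\sqrt r}\sqrt{1+i\tan\theta}\;e^{-\frac i2a\tan\theta}\,\Psi\Big(\frac1{\cos\theta},a\cot\theta\Big), \label{b2}
\end{align}
the second form being used near $\theta=0,\pi$. By (\ref{fresnel}) these boundary values extend to $\theta=0,\pi$, are nonzero there, and are jointly continuous in $(r,\theta)$. They are thus dislocation-free in $(r,\theta)$, with a winding number $d$ independent of $r$.

By (\ref{mehler}) and the bounded support, $\Phi_r$ continues analytically across the circle except at $z=\pm1$, and $|\Phi_r(z)|\le C_r|1-z^2|^{-1/2}$ in the disc. So it belongs to the Hardy space $H^1$ and is the Poisson integral of its boundary values \cite{duren}. It is therefore continuous on the closed disc, and by Lemma 3 it has at most $d/2$ zeros inside. Its zeros on the circle are finite in number and of finite order, so Jensen's formula holds up to $|z|=1$. Compare that circle with $|z|=1/r$, on which (\ref{cs}) gives $|\Phi_r|\le Ce^{-a/2}$ for $r\ge2$:
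\[
\frac1{2\pi}\int_0^{2\pi}\log|\Phi_r(e^{-i\theta})|\,d\theta\le-\frac a2+\frac d2\log r+\log C .
\]

Let $\Theta=\{\theta:|\sin\theta|\ge\sigma_0\}$. For a small fixed $\sigma_0>0$, (\ref{fresnel}) and (\ref{b2}) bound $\sqrt r\,|\Phi_r|$ away from zero outside $\Theta$, uniformly in $r\ge1$. On $\Theta$, (\ref{b1}) gives $|\Phi_r|\ge|g_\theta(a)|$, where $g_\theta(a)=F(a/\sin\theta,a\cot\theta)$. Hence
\begin{equation}
\int_\Theta\log\frac1{|g_\theta(a)|}\,d\theta\ge\pi a-O(\log a)\qquad(a\to\infty). \label{decay}
\end{equation}

{\em This decay is too fast.} By (\ref{F}), $g_\theta$ is entire and $|g_\theta(a)|\le C_0e^{b|\im a|}$, with constants $C_0\ge1$ and $b$ independent of $\theta\in\Theta$. Choose $\sigma>0$ with $F(\pm i\sigma,0)\ne0$. The Poisson inequality for the logarithm of the bounded holomorphic function $e^{iba}g_\theta(a)$ in the upper half plane \cite{duren} gives
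\[
\frac\sigma\pi\int_{-\infty}^\infty\log\frac{C_0}{|g_\theta(a)|}\,\frac{da}{\sigma^2+a^2}\le b\sigma+\log\frac{C_0}{|g_\theta(i\sigma)|}.
\]
The function $\theta\mapsto g_\theta(i\sigma)$ is analytic where $\sin\theta\ne0$, and is nonzero at $\pi/2$ and $3\pi/2$. So the right side is integrable over $\Theta$. The integrand on the left is nonnegative, and by Tonelli's theorem and (\ref{decay}) its integral over $\Theta$ is infinite. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1 for hard states]
If bullets with $|X|\le L$ reproduced the patterns on every pair of screens, Lemmas 1 and 2 would contradict Lemma 6. So some pair is not reproduced. Together with the pattern $|\psi|^2$, which forces $|X|\le L$, it forms a triple that is not ballistic. No hard state is Gaussian.
\end{proof}

For hard states the test amounts to counting spots. By Lemmas 2 and 6 there is a point $(k,s)$ with $|j|>L\rho$. If $j>L\rho$ there, (\ref{cons}) gives, for small $\epsilon>0$,
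\begin{equation}
\operatorname{Prob}(K_{s+\epsilon}>k+L\epsilon)>\operatorname{Prob}(K_s>k). \label{count}
\end{equation}
For bullets the first event implies the second. If $j<-L\rho$ the mirror image of (\ref{count}) holds. An effect of the reentry type \cite{backflow,paterek} thus occurs for every hard state.

\section{THE DOUBLE-SLIT RECONSIDERED}

Let $\psi_1$ and $\psi_2$ be hard states supported in the two slits. Every normalized combination $\alpha\psi_1+\beta\psi_2$ is again hard.

\subsection{Welcher-weg experiments}

The predictability $\mathcal P=\big||\alpha|^2-|\beta|^2\big|$ and the visibility $\mathcal V=2|\alpha\beta|$ obey $\mathcal P^2+\mathcal V^2=1$ \cite{duality}. Theorem 1 applies at every point of this curve, including $\mathcal P=1$, which is usually called purely particle-like. Even then, two screens show that the particles did not fly as bullets from the slit they are known to have used. There is no conflict with the duality relation, which concerns only the coherence between the slits.

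\subsection{Delayed choice and erasure}

With a path detector the joint state is $\alpha\psi_1|D_1\rangle+\beta\psi_2|D_2\rangle$. Reading the detector in any orthonormal basis $\{|e\rangle\}$ sorts the spots into subensembles with wave functions proportional to
\[
\alpha\langle e|D_1\rangle\psi_1+\beta\langle e|D_2\rangle\psi_2 .
\]
Each one that occurs is hard, so Theorems 1 and 2 apply to it. This is so whether the basis reveals the path or erases it, and whether it is chosen before or after the spots appear. No such choice produces a subensemble of bullets.

\subsection{Discarded records}

Purity cannot be dropped from the theorems. Take a single slit $[0,1]$, and let an unread detector leave the modes $\sqrt2\sin n\pi x$ mixed with weights $6/(\pi n)^2$. The sine expansion of the Green function of the interval gives the density matrix
\[
\varrho(x,x')=6\min(x,x')\,\big(1-\max(x,x')\big),\qquad 0\le x,x'\le1 .
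\]
For $0\le x\le1$,
\[
\varrho(x+y/2,\,x-y/2)=6\,(x-|y|/2)_+\,(1-x-|y|/2)_+ .
\]
Each triangular factor has a nonnegative Fourier transform in $y$, and so has their product. The Wigner function is therefore a probability density, and bullets reproduce the diffraction of this state on {\em all} screens at once. Passage through a slit does not by itself compel a wave description.

\section{CONCLUSIONS}

The thesis of \cite{ghose} was that one {\em may} speak of a wave and then of a particle in every experiment. We can now say when the spots rule out the alternative of a classical particle throughout, and how much evidence this takes. For a hard or soft pure state they do so exactly when the state is not Gaussian. Three patterns, collected in one fixed set up with one spot for each particle, are necessary and sufficient. Behind an opaque diaphragm there is no exception, however complete the path information. For Gaussian beams and for some mixed states the wave remains optional, however many screens are used.

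What is excluded is motion along classical rays. Curved trajectories guided by a wave \cite{bohm} are untouched, as are classical field models of two-path interference \cite{catani}, and nothing here explains why an individual spot appears. The theorems concern one transverse dimension, and I have not settled whether three patterns suffice for states that are neither hard nor soft. Each violation survives small errors,$^2$ but there is no lower bound on its size common to all states, since truncated Gaussians come arbitrarily close to Gaussians.

\vspace{0.1in}
\noindent{\bf Notes}
\vspace{0.1in}

\noindent 1. Ref.~\cite{cerf} also conjectures, for a polynomial times a Gaussian, that {\em each} complex zero becomes real at some angle. That finer statement is not claimed here.

\noindent 2. If ballistic patterns on three fixed screens converge weakly, the laws of $(X,P)$ are tight, and any limit law reproduces the limiting patterns. The triples that are not ballistic therefore form an open set.

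\end{document}
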